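\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmi}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\un}{\mathbf 1}
\newcommand{\T}{\mathscr T}
\newcommand{\cO}{\mathcal O}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\HZ}{\mathrm H\ZZ}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{A converse to integral Poincar\'e duality in motivic homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

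\begin{document}

\begin{abstract}
The fundamental class of a smooth morphism induces a duality isomorphism which survives every base change. We prove a converse for integral motivic cohomology in characteristic $p$: a family of curves with regular generic fibre has this property only if it is smooth. In any relative dimension, a morphism from a smooth variety to a smooth curve with this property has normal fibres. We deduce that a regular curve over any field has a dualizable motive exactly when its regular compactification is smooth and its boundary is \'etale. The obstruction is invisible to $\ell$-adic cohomology, and can be invisible on all closed fibres. We find it in the intersection lattices of tame cyclic covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\noindent\textbf{Fundamental classes and duality.}
Let $f:X\to S$ be a quasi-projective local complete intersection morphism of relative dimension $n$. In \cite{Deg}, D\'eglise attaches to $f$ a fundamental class in the bivariant theory of any oriented ring spectrum. For motivic cohomology, it amounts to a map
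$$
\tilde\eta_f:\HZ_X(n)[2n]\longrightarrow f^!\HZ_S ,
$$
and the duality theorems of \cite[\S4]{Deg} follow from its invertibility.

This map is invertible for two different reasons: when $f$ is smooth, and when $X$ and $S$ are both smooth over a field. Only the first reason is stable under base change. We call a flat morphism $f$ \emph{Poincar\'e} if $\tilde\eta$ is invertible for every base change of $f$.

The corresponding property in $\ell$-adic cohomology holds generically for any flat morphism of smooth varieties, by Deligne's generic base change theorem \cite{Del}. It holds for instance for the Frobenius morphism, and for a quasi-elliptic fibration over a dense open subset of the base. With integral motivic coefficients the property is much more restrictive.

\begin{thmi}[see Theorems \ref{thm:normal} and \ref{thm:curves}]\label{thmi:1}
Let $S$ be a smooth variety over an algebraically closed field $k$ of characteristic $p>0$, and let $f:X\to S$ be a Poincar\'e morphism of relative dimension $n$.
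\begin{enumerate}
\item If $n\le1$ and the generic fibres of $f$ are regular, then $f$ is smooth.
\item If $S$ is a curve and $X$ is smooth over $k$, then the fibres of $f$ are geometrically normal, whatever the value of $n$.
\end{enumerate}
\end{thmi}

\bigskip
\noindent\textbf{Dualizable curves.}
Over a field $K$ of characteristic $p$, every compact object of $\SH(K)[1/p]$ is dualizable \cite[3.2.1]{EK}. We determine what remains of this statement for curves when $p$ is not inverted.

\begin{thmi}[see Theorem \ref{thm:dualizable}]\label{thmi:2}
Let $a:U\to\Spec K$ be a regular curve over any field of characteristic $p$. Let $C$ be its regular compactification and $D=(C-U)_{\mathrm{red}}$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $C$ is smooth and $D$ is \'etale over $K$;
\item[(ii)] $a_!\un_U$ lies in the thick subcategory of $\SH(K)$ generated by the Tate twists of smooth projective $K$-schemes and of their duals;
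\item[(iii)] $a_!\un_U$ is dualizable in $\SH(K)$;
\item[(iv)] $a_!\HZ_U$ is a dualizable $\HZ_K$-module.
\end{enumerate}
\end{thmi}

When $U$ is smooth, (iv) says that its motive is dualizable. Thus no non-trivial form of the affine line has a dualizable motive. Neither does the generic fibre of a quasi-elliptic fibration, although it is regular, projective and geometrically integral.

\bigskip
\noindent\textbf{The method.}
A cuspidal curve satisfies integral Poincar\'e duality, so the closed fibres of $f$ do not suffice. We use instead the base changes obtained by extracting an $N$-th root of a local parameter $t$ on a curve in $S$, for $N$ prime to $p$. Motivic cohomology of weight one shows that the resulting surface singularities have unimodular intersection lattices. On the other hand, if the curve $t=0$ is singular, we choose $N$ so that the resolution graph of the cover contains two copies of one chain attached to the same vertex. This contradicts unimodularity. A field of definition argument then allows bases of any dimension.

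\bigskip
\noindent\textbf{Comparison with previous works.}
The closest earlier result is \cite[Example 5.16]{AMK}. It uses a finite extension of an imperfect field to produce a compact spectrum which is not dualizable. So the necessity of inverting $p$ over imperfect fields is already known, and Proposition \ref{prop:coeff} is only a variant of that example. What is new here is the obstruction attached to non-smooth points of geometrically reduced fibres, and the classification that results.

Annala, Satriano and Sundbo \cite[\S3]{ASS} raise the question of which schemes over an imperfect field have motives built from smooth projective ones, and point to curves without a smooth compactification. Theorem \ref{thmi:2} answers this for all regular curves.

Several ideas are classical. Reading regularity from a link goes back to Mumford \cite{Mum}. The coprimality in Lemma \ref{lm:twigs} is familiar from the splice diagrams of Eisenbud and Neumann \cite{EN}. Over the complex numbers, A'Campo \cite{AC} showed that a function on a manifold with no vanishing cycles is smooth. The passage from global to local duality in Section \ref{sec:dual} follows a device of Deligne \cite{Del}.

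\bigskip
\noindent\textbf{What remains open.}
The principal question on integral duality is whether all compact objects of $\SH(k)$ are dualizable when $k$ is \emph{perfect}; see the related conjecture in \cite[\S3]{ASS}. This paper does not settle it. Our results show that one cannot approach it by fibring in curves and invoking generic base change, even for projective families with smooth total space and integral fibres (Example \ref{ex:qe}). We also do not know whether a Poincar\'e morphism between smooth varieties must be smooth in relative dimension at least two.

\subsection*{Outline of the paper}
Section 1 extracts from duality the information carried by weights zero and one. Section 2 is independent of motivic theory and proves a regularity criterion on surfaces. Theorem \ref{thmi:1} is proved in Section 3 and Theorem \ref{thmi:2} in Section 4.

\section*{Notations and conventions}

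Schemes are noetherian, finite dimensional and of characteristic $p>0$. The letter $k$ denotes an algebraically closed field. A \emph{variety} is a quasi-projective $k$-scheme, and \emph{gci} means quasi-projective and local complete intersection.

Let $\HZ$ be Spitzweck's motivic cohomology spectrum \cite{Spi}, and let $\T(X)$ be the category of $\HZ_X$-modules in $\SH(X)$. Unless $\SH$ is specified, we work in $\T$. Its unit is $\un$, and we put $A^\vee=\uHom(A,\un)$ and $H^{n,m}(X)=\Hom_{\T(X)}(\un,\un(m)[n])$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $\T$ has the six operations and satisfies localization, hence nil-invariance and cdh descent. It is continuous. The functors $j_*$ and $i^!$ for immersions commute with strict localization. An object is zero if its pullback to each point is zero. See \cite[2.4.50, \S\S3.3, 4.3, 7.2]{CD}.

\item[(F2)] Let $X$ be regular. Then $H^{*,m}(X)=0$ for $m<0$, and $H^{*,0}(X)$ consists of the locally constant integer functions, in degree $0$. In weight one, the only non-zero groups are
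$$
H^{1,1}(X)=\cO(X)^\times,\qquad H^{2,1}(X)=\Pic(X).
$$
If $W\subset X$ is closed and nowhere dense, then $H^{*,0}_W(X)=0$, $H^{1,1}_W(X)=0$, and $H^{2,1}_W(X)$ is the group of divisors supported on $W$. These identifications are natural, and the boundary of a unit is its divisor. For smooth schemes over a field this is \cite[Lecture 4]{MVW}; the regular case follows from Popescu's theorem and continuity.

\item[(F3)] A gci morphism $f:X\to S$ of relative dimension $n$ has a fundamental class $\tilde\eta_f:\un(n)[2n]\to f^!\un$. It is compatible with transversal base change. It is invertible if $f$ is smooth, or if $X$ and $S$ are smooth varieties. See \cite[\S\S2.5, 3.1, 4]{Deg}.
\end{enumerate}

\section{Poincar\'e morphisms and links}

\subsection{Poincar\'e morphisms}

\begin{df}
A flat gci morphism of varieties $f:X\to S$ is \emph{Poincar\'e} if, for every morphism of varieties $T\to S$, the fundamental class of $f_T:X_T\to T$ is invertible.

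A variety $a:Z\to\Spec k$ of pure dimension $n$ is a \emph{homology manifold} if $a^!\un\simeq\un(n)[2n]$.
\end{df}

The first property is stable under base change and under restriction to open subsets of $X$.

\begin{num}\label{num:mult}
Let $a:Z\to\Spec k$ be gci of dimension $n$, and let $Z_i$ be an irreducible component, of multiplicity $m_i$. Near the generic point of $Z_i$, the reduced scheme is smooth. There, nil-invariance identifies $a^!\un$ with $\un(n)[2n]$, and $\tilde\eta_a$ becomes multiplication by $\pm m_i$.

Indeed, $Z$ is locally cut out by a regular sequence of length $c$ in a smooth variety $V$. Its class is the product of the classes of the corresponding $c$ divisors. Under the identification $H^{2c,c}_Z(V)=CH_n(Z)$, this is their intersection product, whose coefficient along $Z_i$ is $m_i$ \cite[7.1]{Ful}.
\end{num}

\begin{lm}\label{lm:reduced}
Let $f:X\to S$ be Poincar\'e. Then its fibres are geometrically reduced. For every connected smooth variety $T$ mapping to $S$, the variety $X_T$ is a reduced homology manifold.
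\end{lm}

\begin{proof}
By \ref{num:mult}, the closed fibres are generically reduced. They are Cohen--Macaulay, so they are reduced. By constructibility, all fibres are geometrically reduced. Therefore $X_T$ is reduced, being flat over $T$ with reduced fibres. Composing the fundamental classes of $X_T/T$ and $T/k$ shows that it is a homology manifold.
\end{proof}

\begin{ex}\label{ex:cusp}
A cuspidal cubic $Z$ is Poincar\'e over $k$. Indeed, the normalization $\nu:\PP^1\to Z$ is bijective with trivial residue extensions, and remains so after base change. By (F1), $\nu^*$ and $\nu_*$ are inverse equivalences. The relative dualizing object of $Z\times T$ over $T$ is therefore $\un(1)[2]$, compatibly with base change, and the fundamental class is $\pm1$ by \ref{num:mult}. So the regularity assumption in Theorem \ref{thmi:1}(1) cannot be dropped.
\end{ex}

\subsection{Links in codimension one and two}

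\begin{num}
Let $Z$ be a reduced homology manifold and $z\in Z$ a point of codimension $c>0$. Let $Z_{(z)}$ be the strict localization, $i:\Spec\kappa\to Z_{(z)}$ its closed point and $j$ the complementary immersion. Put
$$
\Lambda(m)=R\Gamma\big(\kappa,i^*j_*\un(m)\big).
$$
The closure of $z$ is generically smooth over $k$. Comparing its dualizing object with that of $Z$ gives $i^!\un\simeq\un(-c)[-2c]$. Hence localization provides a distinguished triangle
\begin{equation}\label{eq:link1}
R\Gamma(\kappa,\un(m-c))[-2c]\longrightarrow R\Gamma(\kappa,\un(m))\longrightarrow\Lambda(m).
\end{equation}

Suppose that $\pi:V\to Z_{(z)}$ is proper, and that $\un\to\pi_*\un$ is invertible away from the closed point. Let $E$ be the reduced closed fibre. Proper base change gives a second triangle
\begin{equation}\label{eq:link2}
R\Gamma_E(V,\un(m))\longrightarrow R\Gamma(E,\un(m))\longrightarrow\Lambda(m).
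\end{equation}
The two maps to $\Lambda(m)$ are compatible with pullback from $\kappa$ to $E$.
\end{num}

\begin{lm}\label{lm:codim1}
If $c=1$, the normalization of $Z_{(z)}$ is the spectrum of a discrete valuation ring with residue field $\kappa$.
\end{lm}

\begin{proof}
Take for $V$ the normalization, with closed points of residue fields $\kappa_1,\dots,\kappa_r$. In weight zero, the two triangles give $\ZZ=H^0\Lambda(0)=\ZZ^r$. Thus $r=1$. In weight one, they give compatible exact sequences
$$
0\to\kappa^\times\to H^1\Lambda(1)\to\ZZ\to0,\qquad
0\to\kappa_1^\times\to H^1\Lambda(1)\to\ZZ\to0 .
$$
So $\kappa_1^\times/\kappa^\times$ is the kernel of a surjection $\ZZ\to\ZZ$, and $\kappa_1=\kappa$.
\end{proof}

\begin{df}\label{df:unimodular}
Let $Y$ be the spectrum of an excellent, normal, strictly henselian local ring of dimension two, with residue field $\kappa$. A \emph{good resolution} is a projective birational morphism $\tilde Y\to Y$, with $\tilde Y$ regular, whose reduced closed fibre is a strict normal crossings divisor $E=E_1\cup\dots\cup E_r$. We say that $Y$ is \emph{unimodular} if, for every good resolution, the map
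$$
\delta:\bigoplus_i\ZZ E_i\longrightarrow\bigoplus_i\Pic(E_i),\qquad w\longmapsto\big(\cO(w)|_{E_i}\big)_i
$$
is surjective.
\end{df}

Good resolutions exist by Lipman's theorem \cite{Lip78}. The degree maps send the target of $\delta$ onto a free group of rank $r$. So if $\delta$ is surjective, then it is bijective and the degree is injective on each $\Pic(E_i)$.

\begin{prop}\label{prop:codim2}
Assume $c=2$, and let $Y$ be a connected component of the normalization of $Z_{(z)}$. Then $Y$ is unimodular.

If moreover $\kappa$ is algebraically closed, the exceptional divisor of every good resolution of $Y$ is a tree of projective lines.
\end{prop}

\begin{proof}
Apply Lemma \ref{lm:codim1} at the points of codimension one of $Z$. It shows that, away from the closed point, the normalization of $Z_{(z)}$ is bijective with trivial residue extensions. By (F1), we may therefore use \eqref{eq:link2} with $V$ a disjoint union of good resolutions of the components of the normalization.

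Triangle \eqref{eq:link1} and (F2) give $H^2\Lambda(1)=0$. Hence, for any good resolution of $Y$, the map
$$
\bigoplus_i\ZZ E_i=H^{2,1}_E(\tilde Y)\longrightarrow H^{2,1}(E)
$$
is surjective. Descent for the cover of $E$ by its components gives an exact sequence
$$
\bigoplus_i\cO(E_i)^\times\xrightarrow{\ \partial\ }\bigoplus_P\kappa(P)^\times\longrightarrow H^{2,1}(E)\longrightarrow\bigoplus_i\Pic(E_i)\longrightarrow0,
$$
where $P$ runs over the nodes of $E$. Thus $\delta$ is surjective.

It follows that $\delta$ is bijective, and therefore that $\partial$ is surjective. Suppose $\kappa$ is algebraically closed. As $\Pic^0(E_i)=0$, each $E_i$ is a projective line. The cokernel of $\partial$ is the first cohomology group of the connected dual graph with coefficients in $\kappa^\times$. So this graph is a tree.
\end{proof}

\section{Tame cyclic covers of surface singularities}

In this section, $Y=\Spec R$ and $\kappa$ are as in Definition \ref{df:unimodular}. Intersection numbers are degrees over $\kappa$.

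\subsection{Twigs}

\begin{num}\label{num:twig}
In a good resolution, a \emph{twig} is a chain $F=(F_1,\dots,F_r)$ of exceptional curves, $r\ge1$, such that:
\begin{itemize}
\item each $F_i$ is isomorphic to $\PP^1_\kappa$, and $b_i=-F_i^2\ge2$;
\item consecutive curves meet at a single $\kappa$-point;
\item the chain meets the rest of the exceptional divisor at a single $\kappa$-point, which lies on $F_r$.
\end{itemize}
We say that $F$ is \emph{attached} to the other exceptional curve $E$ through that point. Define
$$
a_0=0,\qquad a_1=1,\qquad a_{i+1}=b_ia_i-a_{i-1}\quad(1\le i\le r).
$$
This sequence is strictly increasing, and consecutive terms are coprime. We call $a(F)=a_{r+1}\ge2$ the \emph{determinant} of $F$. We also put $c(F)=a_r$, which is prime to $a(F)$. The cycle $z_F=\sum_{i=1}^ra_iF_i$ satisfies
\begin{equation}\label{eq:twig}
z_F\cdot F_i=0\ \ (i<r),\qquad z_F\cdot F_r=-a(F),\qquad z_F\cdot E=c(F).
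\end{equation}
\end{num}

\begin{lm}\label{lm:twigs}
If $Y$ is unimodular, two disjoint twigs attached to the same curve have coprime determinants.
\end{lm}

\begin{proof}
Let $F$ and $F'$ be attached to $E$, and suppose that a prime $q$ divides both determinants. Consider
$$
w=c(F')z_F-c(F)z_{F'} .
$$
By \eqref{eq:twig}, $\cO(w)$ has degree divisible by $q$ on each component of the two twigs, and these are projective lines over $\kappa$. It has degree zero on $E$, so it is trivial there. It is trivial on the other exceptional curves, which do not meet $w$. Hence $\delta(w)$ is divisible by $q$.

Since $\delta$ is bijective, $w$ is divisible by $q$. But the coefficient of $F_1$ in $w$ is $c(F')$, which is prime to $q$.
\end{proof}

\subsection{A regularity criterion}

\begin{num}\label{num:cover}
Let $t$ be a non-zero element of the maximal ideal of $R$. Assume that $R/t$ is a domain whose normalization is a discrete valuation ring with residue field $\kappa$. For $N$ prime to $p$, put
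$$
Y_N=\Spec R[s]/(s^N-t).
$$
This local scheme is Cohen--Macaulay, it is \'etale over $Y$ where $s\ne0$, and its divisor $s=0$ is reduced. It is therefore normal.

A \emph{tree model} of $(Y,t)$ is a regular scheme $\tilde Y$, projective and birational over $Y$, such that:
\begin{itemize}
\item the support of $\dv(t)$ has strict normal crossings, and its dual graph is a tree;
\item all its nodes are $\kappa$-points, and all exceptional curves are isomorphic to $\PP^1_\kappa$.
\end{itemize}
We allow $\tilde Y=Y$.

If $R$ is regular, a tree model exists. One repeatedly blows up the closed point of the strict transform of $V(t)$. Each centre is a $\kappa$-point, by our assumption on the normalization of $R/t$.
\end{num}

\begin{thm}\label{thm:criterion}
In the situation of \ref{num:cover}, assume that $(Y,t)$ has a tree model and that $Y_N$ is unimodular for every $N$ prime to $p$. Then $R/t$ is regular.
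\end{thm}

\begin{proof}
Choose a tree model $\tilde Y$ with the fewest exceptional curves. If there are none, then $\tilde Y=Y$ and we are done. Assume there is at least one.

Let $\Gamma$ be the dual graph of $\dv(t)$. The strict transform $C$ of $V(t)$ is a leaf of $\Gamma$ and has multiplicity one. An exceptional $(-1)$-curve of valence at most two in $\Gamma$ could be contracted \cite[27.1]{Lip69}, and the result would again be a tree model. So every exceptional curve of valence at most two has self-intersection at most $-2$.

\smallskip
\emph{Step 1: there are two twigs at one vertex.}
Start from a leaf $F_1\ne C$, and follow the vertices of valence two until a vertex $F_{r+1}$ which is either $C$ or of valence at least three. Let $m_i$ be the multiplicity of $F_i$ in $\dv(t)$. The relations $\dv(t)\cdot F_i=0$ give
$$
m_i=a_im_1\qquad(1\le i\le r+1),
$$
with $a_i$ defined as in \ref{num:twig}. In particular $m_{r+1}\ge2$, so $F_{r+1}\ne C$.

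Thus $\Gamma$ has a vertex of valence at least three. Let $E$ be such a vertex at maximal distance from $C$, and let $n$ be its multiplicity. At least two twigs $F$ and $F'$ are attached to $E$. Let $a,a'$ be their determinants and $m,m'$ the multiplicities of their leaves. Then
$$
n=am=a'm'.
$$

\smallskip
\emph{Step 2: the choice of $N$.}
As $Y=Y_1$ is unimodular, $a$ and $a'$ are coprime by Lemma \ref{lm:twigs}. After exchanging the twigs, we may assume that $p\nmid a'$. Choose a prime $\ell$ dividing $a'$, and let $N$ be the largest power of $\ell$ dividing $n$.

Since $\ell\nmid a$, we have $N\mid m$. So $N$ divides the multiplicities of $E$ and of all components of $F$. Since $\ell\mid a'$, we have $N\nmid m'$ and $\ell\nmid c(F')$. So $N$ does not divide the multiplicity $n'=c(F')m'$ of the component of $F'$ which meets $E$.

\smallskip
\emph{Step 3: the cover.}
Let $W\to\tilde Y$ be the normalization in the function field of $Y_N$. Let $\Omega\subset\tilde Y$ be the complement of those components of $\dv(t)$ whose multiplicity is not divisible by $N$. Locally on $\Omega$, the function $t$ is a unit times an $N$-th power. Hence $W$ is a $\mu_N$-torsor over $\Omega$, and $\mu_N$ is constant because $R$ is strictly henselian. The open set $\Omega$ contains the whole of $F$ and the generic point of $E$.

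The chain $F$ is simply connected, so its inverse image consists of $N$ disjoint copies of $F$. As the cover is \'etale there, the self-intersections are unchanged.

Let $x$ be an equation of $E$ at the point $E\cap F'$. Over the function field of $E$, the torsor is given by an $N$-th root of $(t/x^n)|_E$. This function has order $n'$ at $E\cap F'$, so it is not an $N$-th power. Consequently every component $\tilde E$ of the inverse image of $E$ has degree at least two over $E$.

Choose a good resolution of $Y_N$ which dominates $W$ and agrees with it over $\Omega$. This is possible because, over $\Omega$, the scheme $W$ is regular and its exceptional divisor has strict normal crossings. The curve $\tilde E$ has at least two points above $E\cap F$, and they lie on different copies of $F$. These copies are disjoint twigs attached to $\tilde E$, both of determinant $a\ge2$. This contradicts Lemma \ref{lm:twigs} for $Y_N$.
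\end{proof}

\begin{ex}
Let $p$ be odd, let $Y$ be the strict localization of $\Af^2_k$ at the origin, and let $t=y^2-x^p$. The two twigs have determinants $p$ and $2$, and the proof chooses $N=2$. The cover is $(y-s)(y+s)=x^p$, whose intersection lattice has discriminant $p$. This obstruction disappears when $p$ is inverted.
\end{ex}

\section{The converse to duality}

\subsection{Families over a curve}

\begin{num}\label{num:TN}
Let $T$ be a smooth curve over $k$ and $t$ a local parameter at a closed point $\tau$. Shrink $T$ so that $t$ is regular and vanishes only at $\tau$. For $N$ prime to $p$, the cover $T_N\to T$ given by $s^N=t$ is again a smooth curve. So if $X\to T$ is Poincar\'e, all the varieties $X_{T_N}$ are reduced homology manifolds (Lemma \ref{lm:reduced}).
\end{num}

\begin{thm}\label{thm:normal}
Let $f:X\to T$ be a Poincar\'e morphism from a smooth variety to a smooth curve. Then the fibres of $f$ are geometrically normal.
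\end{thm}

\begin{proof}
By constructibility, it is enough to treat a closed fibre $X_\tau$. It is Cohen--Macaulay, so we must show that it is regular at every point $z$ of codimension one.

Let $R$ be the strict henselization of $\cO_{X,z}$, a regular ring of dimension two. Lemma \ref{lm:codim1}, applied to the reduced homology manifold $X_\tau$, shows that $(R,t)$ is as in \ref{num:cover}. It has a tree model since $R$ is regular. The scheme $Y_N$ is a strict localization of $X_{T_N}$ at a point of codimension two, and it is normal. So it is unimodular by Proposition \ref{prop:codim2}. Theorem \ref{thm:criterion} concludes.
\end{proof}

In relative dimension one, no hypothesis on the total space is needed.

\begin{prop}\label{prop:normalization}
Let $X\to T$ be a Poincar\'e morphism of relative dimension one, with $T$ a smooth curve. Then the normalization $X^\nu$ of $X$ is smooth over $T$.
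\end{prop}

\begin{proof}
By Lemma \ref{lm:reduced}, $X$ is smooth over $T$ at the generic points of its fibres, so $X^\nu=X$ near those points. The surface $X^\nu$ is Cohen--Macaulay and flat over $T$. Hence each closed fibre $X^\nu_\tau$ is reduced, and it is finite and birational over $X_\tau$. By Lemma \ref{lm:codim1}, the curve $X_\tau$ is unibranch at every point. The same is then true of $X^\nu_\tau$.

Let $R$ be the henselization of $X^\nu$ at a closed point above $\tau$, and put $Y=\Spec R$. We have just checked the assumptions of \ref{num:cover}, with $\kappa=k$. The scheme $X^\nu\times_TT_N$ is normal by the argument given there, so it is the normalization of $X_{T_N}$. Proposition \ref{prop:codim2} shows that every $Y_N$ is unimodular.

Take a good resolution of $Y$ on which $\dv(t)$ has strict normal crossings support. Its exceptional divisor is a tree of projective lines, again by Proposition \ref{prop:codim2}, and the strict transform of $V(t)$ meets it once. So it is a tree model. By Theorem \ref{thm:criterion}, $R/t$ is regular. Thus all closed fibres of $X^\nu\to T$ are smooth.
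\end{proof}

\subsection{Curves over a base of any dimension}

\begin{num}\label{num:W}
The restriction of a regular family to a curve in the base need not be normal. To use Proposition \ref{prop:normalization}, we must therefore keep track of the field over which a normalization is defined.

Let $A$ be the ring of a geometrically reduced affine curve over a field $L$, with perfect closure $L'$. Let $\tilde A$ be the normalization of $A_{L'}$. Choose a non-zero-divisor $h\in A$ such that $h\tilde A\subset A_{L'}$, and consider the finite dimensional subspace
$$
W=h\tilde A/hA_{L'}\ \subset\ (A/h)\otimes_LL'.
$$
\end{num}

\begin{lm}\label{lm:W}
The normalization $A^\nu$ of $A$ is smooth over $L$ if and only if $W$ is defined over $L$.
\end{lm}

\begin{proof}
Smoothness of $A^\nu$ means that $A^\nu\otimes_LL'=\tilde A$. If this holds, then $hA^\nu\subset A$ by faithful flatness, and $W$ comes from $hA^\nu/hA$.

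Conversely, if $W$ is defined over $L$, then $\tilde A=M\otimes_LL'$ for an $L$-subspace $M\subset h^{-1}A$. The elements of $M$ are integral over $A$. Hence $M\subset A^\nu$, and $A^\nu\otimes_LL'=\tilde A$.
\end{proof}

\begin{thm}\label{thm:curves}
Let $S$ be a smooth variety and $f:X\to S$ a flat gci morphism of relative dimension at most one, with regular generic fibres. Then $f$ is Poincar\'e if and only if it is smooth.
\end{thm}

\begin{proof}
Smooth morphisms are Poincar\'e by (F3). Conversely, assume that $f$ is Poincar\'e. In relative dimension zero, Lemma \ref{lm:reduced} concludes. So let the relative dimension be one. We may assume that $S=\Spec B$ is connected and that $X=\Spec A$. Let $K$ be the fraction field of $B$, and $K'$ its perfect closure.

\smallskip
\emph{The generic fibre is smooth.}
Suppose it is not. It is normal and geometrically reduced. Choose $h\in A$ and form $\tilde A$ and $W$ as in \ref{num:W}, for the curve $A_K$. By Lemma \ref{lm:W}, $W$ is not defined over $K$.

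Fix a $K$-basis of $A_K/h$ and a standard chart of the Grassmannian containing $W$. Some coordinate $b\in K'$ of $W$ does not belong to $K$. Let $q\ge p$ be the smallest power of $p$ such that $u=b^q$ belongs to $K$. Then $u\notin K^p$, so $du\neq0$.

We spread out these data. After shrinking $S$, we have $u\in B$, the form $du$ vanishes nowhere, and $A/h$ is free on the chosen basis. We may also assume that there are a finite radicial $B$-algebra $B'\subset K'$ and a finite $A_{B'}$-algebra $\mathcal A\subset h^{-1}A_{B'}$ such that:
\begin{itemize}
\item $\mathcal A$ is smooth over $B'$, and $\mathcal A\otimes_{B'}K'=\tilde A$;
\item $h$ is a non-zero-divisor on every fibre of $A$ and of $\mathcal A$;
\item $\mathcal W=h\mathcal A/hA_{B'}$ is a direct summand of $(A/h)\otimes_BB'$ and lies in the chosen chart.
\end{itemize}

Choose a connected smooth curve $T\subset S$ on which $du$ is non-zero. Let $L=k(T)$, so that $u\notin L^p$. The map $B\to L$ extends to $B'\to L'$. The algebra $\mathcal A\otimes_{B'}L'$ is smooth, and it is finite and birational over $A_{L'}$. So it is the normalization of $A_{L'}$, and the subspace attached to $A_L$ by \ref{num:W} is $\mathcal W\otimes_{B'}L'$.

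This subspace has the coordinate $u^{1/q}\notin L$. By Lemma \ref{lm:W}, the normalization of $A_L$ is not smooth over $L$. This contradicts Proposition \ref{prop:normalization} for $X_T\to T$.

\smallskip
\emph{All fibres are smooth.}
Return to the original $S$. We now know that $f$ is smooth over a dense open subset $S^\circ$. Given a closed point $\sigma\in S$, choose a connected smooth curve $T\to S$ whose image contains $\sigma$ and meets $S^\circ$. The morphism $X_T\to T$ has smooth generic fibre and reduced fibres, so its non-smooth locus is finite. The Cohen--Macaulay surface $X_T$ is therefore normal. By Proposition \ref{prop:normalization} it is smooth over $T$, and so $X_\sigma$ is smooth.
\end{proof}

\section{Dualizable motives}\label{sec:dual}

\subsection{From global to local duality}

\begin{lm}\label{lm:finite}
If $h:\Sigma\to T$ is finite, then $h_*$ is conservative.
\end{lm}

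\begin{proof}
Suppose that $h_*M=0$, and let $\sigma\in\Sigma$. The reduction of $\Sigma\times_T\Spec\kappa(\sigma)$ has the tautological point as a connected component. By proper base change and nil-invariance, $M|_\sigma$ is a direct summand of the pullback of $h_*M$ to $\kappa(\sigma)$. So $M=0$ by (F1).
\end{proof}

\begin{prop}\label{prop:bc}
Let $f:X\to S$ be a flat projective morphism of relative dimension one between smooth varieties. Let $D\subset X$ be a divisor, possibly empty, which is smooth over $k$ and finite over $S$. Write $j:U\to X$ for its complement, and put $M=f_*j_!\un$.

Assume that $g^*(M^\vee)\to(g^*M)^\vee$ is invertible for every morphism of varieties $g:T\to S$. Then $f$ is smooth and $D$ is \'etale over $S$.
\end{prop}

\begin{proof}
Put $a=fj$, and write $g$ also for its base changes. Since $U$ and $S$ are smooth over $k$, (F3) gives
$$
M^\vee=f_*j_*a^!\un\simeq f_*j_*\un(1)[2].
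$$
Fundamental classes are compatible with base change. So the map of the statement is $f_{T*}(\beta_T)$, where $\beta_T$ is the composite
$$
g^*j_*\un(1)[2]\longrightarrow j_{T*}\un(1)[2]\xrightarrow{\ j_{T*}\tilde\eta_{a_T}\ }j_{T*}a_T^!\un .
$$

\smallskip
\emph{The maps $\beta_T$ are invertible.}
First let $T$ be a closed point $\sigma$. Taking global sections, we see that the map $H^{0,0}(U_\sigma)\to CH_1(U_\sigma)$ induced by the fundamental class is surjective. By \ref{num:mult}, every component of $U_\sigma$ has multiplicity one. Hence the union $\Sigma$ of $D$ and the non-smooth locus of $f$ has finite closed fibres. Being proper, it is finite over $S$.

For any $T$, the cone of $\beta_T$ is supported on $\Sigma_T$ and is killed by $f_{T*}$. It vanishes by Lemma \ref{lm:finite}.

\smallskip
\emph{The interior.}
Restricting $\beta_T$ to $U_T$ shows that $a$ is Poincar\'e. It is smooth by Theorem \ref{thm:curves}.

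\smallskip
\emph{The boundary.}
Let $x$ be a closed point of $D$ above $\sigma$, and $y$ a local equation of $D$ at $x$. Since $a$ is smooth, $\beta_\sigma$ gives an isomorphism
$$
(j_*\un)|_x\simeq(j_{\sigma*}\un)|_x .
$$
We compare the cohomology groups of bidegree $(1,1)$. By purity for the smooth pair $(X,D)$, the left hand group is $k^\times\oplus\ZZ\{y\}$. We compute the right hand group on the normalization of the reduced curve $X_\sigma$, as in \eqref{eq:link2}. It surjects onto $\ZZ^r$, where $r$ is the number of branches at $x$. This surjection kills $k^\times$ and sends $\{y\}$ to the orders of $y$ on the branches.

It follows that $r=1$ and that $y$ has order one. In other words, $\cO_{X_\sigma,x}/y$ has length one. So $X_\sigma$ is regular at $x$ and $D$ is unramified over $S$ at $x$. As $D$ and $S$ are smooth of the same dimension, $D$ is \'etale over $S$.
\end{proof}

\subsection{The classification}

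\begin{thm}\label{thm:dualizable}
Conditions {\rm(i)--(iv)} of Theorem \ref{thmi:2} are equivalent.
\end{thm}

\begin{proof}
The localization triangle for $D\subset C$ shows that (i) implies (ii). Smooth projective schemes are dualizable by Atiyah duality, so (ii) implies (iii). Extension of scalars to $\HZ$ is monoidal and commutes with $a_!$, so (iii) implies (iv).

Assume (iv). The object $a_!\un_U$ and its dual are compact. By continuity, the pair $(C,D)$ and the duality data descend to a finitely generated subfield of $K$. Regularity and reducedness descend by faithful flatness. We may therefore assume that $K$ is finitely generated over $\FF_p$.

Spread out $(C,D)$ over a smooth $\FF_p$-scheme $S$ with function field $K$. As $C$ and $D$ are regular, after shrinking $S$ their models are smooth over $\FF_p$, the first flat and projective over $S$, the second finite over $S$. By continuity again, we may assume that the object $M$ of Proposition \ref{prop:bc} is dualizable over $S$.

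Now extend scalars to $k=\overline{\FF}_p$. The dual of a dualizable object commutes with every pullback, so Proposition \ref{prop:bc} applies and gives (i).
\end{proof}

\begin{cor}
A form $U$ of the affine line over $K$ has a dualizable motive in $\T(K)$ if and only if $U\simeq\Af^1_K$.
\end{cor}

\begin{proof}
The motive of $U$ is $a_!\un(1)[2]$. If it is dualizable, then $C$ is smooth of genus zero and $D$ is a single rational point. Hence $U\simeq\Af^1_K$. The converse is clear.
\end{proof}

\begin{ex}\label{ex:qe}
Let $p=3$ and let $S$ be a dense open subset of $\Spec k[t]$. Let $f:X\to S$ be the family of plane cubics
$$
y^2z=x^3-tz^3 .
$$
The surface $X$ is smooth, and all closed fibres are cuspidal cubics. By Example \ref{ex:cusp}, the formation of $(f_*\un)^\vee$ commutes with pullback to every closed point of $S$. Nevertheless, by Proposition \ref{prop:bc}, it does not commute with arbitrary base change, however small $S$ is. In particular $f_*\un$ is not dualizable over any dense open subset.

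Let $v:\PP^2_S-X\to S$ be the complement, a smooth affine morphism. The localization triangle and the formula $(v_!\un)^\vee=v_*\un(2)[4]$ show that generic base change fails for $v_*\un$ as well.
\end{ex}

\subsection{Other coefficients}

We end with a variant of \cite[Example 5.16]{AMK}. It shows that no choice of ring spectrum restores generic dualizability, short of inverting $p$.

\begin{prop}\label{prop:coeff}
Let $\mathbb E$ be an $E_\infty$-ring in $\SH(k)$. Let $S\subset\Spec k[t]$ be a dense open subset, and $\phi:S'\to S$ the cover $x^p=t$. If $\phi_*\mathbb E_{S'}$ is a dualizable $\mathbb E_S$-module, then $p$ is invertible on $\mathbb E$.
\end{prop}

\begin{proof}
Put $M=\phi_*\mathbb E_{S'}$. The fundamental class of $\phi$ \cite{DJK} defines a trace $M\to\mathbb E_S$. Its composite with the unit is $p_\epsilon$ \cite[\S2.2]{EK}, which equals $p$ since $k$ is algebraically closed.

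Both $S$ and $S'$ are smooth over $k$, and $\mathbb E$ comes from $k$. So purity holds for $\phi$, and the trace pairing induces an isomorphism $M\to M^\vee$. If $M$ is dualizable, the pairing stays perfect after pullback to a closed point. There the unit $\mathbb E\to M$ is invertible by nil-invariance, and the pairing is multiplication by $p$.
\end{proof}

\end{document}
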